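\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BH}{\mathbb H}
\newcommand{\BF}{\mathbb F}
\newcommand{\CB}{\mathcal B}
\newcommand{\CM}{\mathcal M}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\sym}{\operatorname{sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The size of Hecke eigenforms of half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that almost all $L^2$-normalized Hecke eigenforms of half-integral weight $k$ in the Kohnen plus space of level $4$ have sup-norm $k^{1/4+o(1)}$. An upper bound of this strength was previously known only under the Lindel\"of hypothesis. We deduce it from a sharp bound for the fourth moment of $y^{k/2}|f(z)|$, averaged over the weight. For every eigenform we express the sup-norm through central values of quadratic twists of its Shimura lift, up to an error $O(k^{23/56+\epsilon})$. This gives the bound $k^{5/12+\epsilon}$, and shows that lowering the exponent $5/12$ is equivalent to improving the Weyl bound for these central values in the weight aspect.
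\end{abstract}
\maketitle

\section{Introduction}

Since the work of Iwaniec--Sarnak \cite{IS95}, many bounds have been proved for sup-norms of automorphic forms, but the true order of magnitude is rarely known. One case where it is known is due to Xia \cite{Xia07}: an $L^2$-normalized Hecke eigenform of even weight $k$ and level one satisfies
$$
\|f\|_\infty:=\sup_{z\in\BH}y^{\frac k2}|f(z)|=k^{\frac14+o(1)}.
$$
The proof depends on Deligne's bound, which is not available in non-integral weight. For arbitrary real weight Steiner \cite{St16} obtained the exponent $\frac34$, and proposed improving it for Hecke eigenforms of half-integral weight. In the sequel \cite{St17} he proved for these that $\|f\|_\infty\ll k^{3/7+\epsilon}$, and that $\|f\|_\infty\ll k^{1/4+\epsilon}$ under the Lindel\"of hypothesis. To our knowledge $\frac37$ has remained the best unconditional exponent. For the level aspect see Kiral \cite{Ki13}.

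Here we prove the analogue of Xia's theorem unconditionally for almost all eigenforms of half-integral weight, and we obtain for every eigenform the exponent that corresponds to the Weyl bound.

For $k\in\frac12+\BZ$ let $B_k$ be a basis of Hecke eigenforms of the Kohnen plus space $S_k^+(\Gamma_0(4))$, orthonormal for
$$
\langle f,g\rangle=\frac16\int_{\Gamma_0(4)\backslash\BH}f(z)\overline{g(z)}y^k\,d\mu,\qquad d\mu=\frac{dxdy}{y^2}.
$$
The union $\CB(K)$ of the $B_k$ with $K\le k\le 2K$ has $\asymp K^2$ elements. Our first result says that their fourth moment is essentially as small as possible.

\begin{thm}\label{thm:1}
For every compact set $\Omega\subset\BH$ we have
$$
\sup_{z\in\Omega}\sum_{f\in\CB(K)}y^{2k}|f(z)|^4\ll_{\Omega,\epsilon}K^{2+\epsilon}.
$$
Moreover,
$$
\sum_{f\in\CB(K)}\int_{\Gamma_0(4)\backslash\BH}y^{2k}|f(z)|^4\,d\mu\ll_\epsilon K^{2+\epsilon}.
$$
\end{thm}

In integral weight, Khan \cite{Kh14} evaluated the $L^4$-norm on average over the weight, and Khayutin--Steiner \cite{KS} bounded the pointwise fourth moment sharply in each weight. From the latter we take the idea of viewing the fourth moment as the norm of a modular form whose coefficients count matrices. In half-integral weight the $m$-th coefficient involves the determinant $m^2$ instead of $m$. This produces about $K$ times too many pairs of matrices, and the average over the weight recovers this factor.

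Theorem \ref{thm:1} is proved with enough uniformity in the cusps to determine the typical sup-norm.

\begin{thm}\label{thm:2}
We have
$$
\frac1{|\CB(K)|}\sum_{f\in\CB(K)}\|f\|_\infty^4\ll_\epsilon K^{1+\epsilon}.
$$
For fixed $0<\eta\le\frac14$, all but $O_\eta(K^{2-\eta/2})$ of the forms $f\in\CB(K)$ satisfy
$$
k^{\frac14-\eta}\le\|f\|_\infty\le k^{\frac14+\eta}.
$$
\end{thm}

To state the result for individual forms, write
$$
f(z)=\sum_{n\ge1}a_f(n)e(nz),\qquad a_f(n)=c_f(n)\left(\frac{(4\pi)^kn^{k-1}}{\Gamma(k)}\right)^{\frac12},
$$
and let $F$ be the Shimura lift of $f$. For a fundamental discriminant $D$ of sign $\varsigma=(-1)^{k-1/2}$, the formula of Kohnen--Zagier \cite{KZ81} reads
\begin{equation}\label{eq:KZ}
|c_f(|D|)|^2=\frac\pi2\,\frac{L(\frac12,F\otimes\chi_D)}{L(1,\sym^2F)}.
\end{equation}

\begin{thm}\label{thm:3}
Every $f\in B_k$ satisfies
$$
\|f\|_\infty=\left(\frac{2k}\pi\right)^{\frac14}\max_{n\ge1}\frac{|c_f(n)|}{\sqrt n}+O_\epsilon\left(k^{\frac{23}{56}+\epsilon}\right).
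$$
In particular $\|f\|_\infty\ll_\epsilon k^{5/12+\epsilon}$. On a compact set $\Omega\subset\BH$ we have $y^{k/2}|f(z)|\ll_{\Omega,\epsilon}k^{13/32+\epsilon}$.
\end{thm}

Conjecturally the first term is smaller than the error term, so the formula should be read as a reduction. For $\theta\ge\frac{23}{56}$ it shows that $\|f\|_\infty\ll k^{\theta+\epsilon}$ holds for all $f$ \emph{if and only if}
$$
L(\tfrac12,F\otimes\chi_D)\ll k^{2\theta-\frac12+\epsilon}|D|
$$
holds for all $F$ and $D$. The Weyl bound corresponds to $\theta=\frac5{12}>\frac{23}{56}$. We do not reach the exponent $\frac14$ for every form, which would imply the Lindel\"of hypothesis in the weight aspect.

Our treatment of the region $y\ge k^{1/4}$ by the Fourier expansion follows \cite{St17}. Further down, amplification leads to matrices whose determinant is a fourth power, and the exponent $\frac37$ comes from using only that it is a square. The new ingredient is Proposition \ref{prop:fourth}, which counts these matrices by pairing a theta function with a Poincar\'e series.

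\section{Notation and Preliminaries}

Throughout, $\epsilon>0$ is small and fixed, $K$ is large, $K\le k\le2K$, and
$$
\delta=K^{-\frac12+\epsilon}.
$$
We write $X\lle Y$ for $X\ll_\epsilon K^{C\epsilon}Y$ with an absolute constant $C$. We put $\Gamma=\mathrm{SL}_2(\BZ)$ and denote its standard fundamental domain by $\BF$. As usual $e(z)=e^{2\pi iz}$ and $j(\gamma,z)=cz+d$.

By Kohnen \cite{Ko80}, the lifts $F=\sum_m\lambda_f(m)m^{k-1}e(mz)$ of the $f\in B_k$ form the Hecke basis of $S_{2k-1}(\Gamma)$. We use Deligne's bound for $\lambda_f$ freely, as well as
\begin{equation}\label{eq:norm}
\int_\BF|F|^2y^{2k-1}d\mu=\frac{2\,\Gamma(2k-1)}{\pi(4\pi)^{2k-1}}L(1,\sym^2F),\qquad L(1,\sym^2F)=k^{o(1)};
\end{equation}
see \cite{HL94} for the lower bound. An integer $n$ is \emph{admissible} if $\varsigma n\equiv0,1\pmod4$. The coefficients $c_f(n)$ are supported on admissible integers, and by \cite{KZ81}
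\begin{equation}\label{eq:square}
c_f(|D|r^2)=c_f(|D|)\sum_{d\mid r}\mu(d)\chi_D(d)d^{-\frac12}\lambda_f(r/d).
\end{equation}
In particular the convexity bound gives $c_f(n)\ll(kn)^{1/4+\epsilon}$.

\begin{prop}\label{prop:known}
For $n\le k$ we have
\begin{equation}\label{eq:cubic}
\sum_{f\in B_k}|c_f(n)|^6\lle kn.
\end{equation}
For arbitrary complex numbers $b_m$ we have
\begin{equation}\label{eq:sieve}
\sum_{f\in\CB(K)}\Big|\sum_{m\le M}b_m\lambda_f(m)\Big|^2\ll(KM)^\epsilon(K^2+M)\sum_{m\le M}|b_m|^2.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:KZ} and \eqref{eq:square}, the first bound follows from
$$
\sum_FL(\tfrac12,F\otimes\chi_D)^3\ll(k|D|)^{1+\epsilon}\qquad(|D|\le k).
$$
This is \cite[Theorem 1.1]{Yo17} for odd $D$. In general it is \cite[Theorem 1.5]{PY20}, as extended to all conductors in \cite{PY23}. The second bound follows from \cite[Theorem 2]{DI82} and \eqref{eq:norm}.
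\end{proof}

We also need an inequality in the direction opposite to the large sieve.

\begin{lem}\label{lem:reverse}
Let $b_f$ be complex numbers and $S(m)=\sum_{f\in B_k}b_f\lambda_f(m)$. Then
$$
\sum_{f\in B_k}|b_f|^2\lle\frac1K\sum_{m\le2K}|S(m)|^2.
$$
\end{lem}

\begin{proof}
We bound the norm of $\sum_fb_fF$ by integrating over $|x|\le\frac12$, $y\ge\frac12$. By \eqref{eq:norm} and Parseval's identity,
$$
\sum_f|b_f|^2\lle\frac1{\Gamma(2k-1)}\sum_m|S(m)|^2\int_{2\pi m}^\infty u^{2k-3}e^{-u}du.
$$
The integral is at most $\Gamma(2k-2)\min(1,4^ke^{-\pi m})$. Since $|S(m)|^2\ll km\sum_f|b_f|^2$, the terms $m>2K$ can be absorbed into the left hand side.
\end{proof}

To treat the three cusps of $\Gamma_0(4)$ at once we pass to vector-valued forms.

\begin{defn}
For $f\in S_k^+(\Gamma_0(4))$ and $l\in\{0,1\}$ put
$$
f_l(z)=2^{-k}\sum_{n\equiv l\,(2)}a_f(n)e\left(\frac{nz}4\right),\qquad \vec f=\begin{pmatrix}f_0\\f_1\end{pmatrix},\qquad \CM_f=y^k\left(|f_0|^2+|f_1|^2\right).
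$$
\end{defn}

The map $f\mapsto\vec f$ identifies the plus space with the space of vector-valued cusp forms satisfying
\begin{equation}\label{eq:vector}
\vec f(z+1)=\begin{pmatrix}1&0\\0&i^\varsigma\end{pmatrix}\vec f(z),\qquad
\vec f(-1/z)=\left(\frac2{2k}\right)\frac{(z/i)^k}{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\vec f(z),
\end{equation}
where $(\frac2{2k})$ is a Jacobi symbol; see \cite[\S5]{EZ85} and \cite[\S2]{Bo98}. Thus $\vec f(\sigma z)=j(\sigma,z)^k\upsilon(\sigma)\vec f(z)$ for $\sigma\in\Gamma$, where $\upsilon(\sigma)$ is unitary and depends on $k$ only modulo $2$. In particular $\CM_f$ is $\Gamma$-invariant. The functions $y^k|f(z)|^2$ and $\CM_f(4z)$ have the same mean over each closed horocycle, and letting $y\to0$ shows that $\int_\BF\CM_f\,d\mu=\langle f,f\rangle$.

Since $f(z)=2^k(f_0+f_1)(4z)$ and $(f_0+f_1)(z+2)=(f_0-f_1)(z)$, equation \eqref{eq:vector} gives $\|f\|_\infty=\sqrt2\sup y^{k/2}|f_l|$ for $l=0,1$. The $n$-th term of $y^{k/2}f_l$ has absolute value $|c_f(n)|n^{-1/2}W(\pi ny)$, where
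$$
W(u)=\left(\frac{u^ke^{-u}}{\Gamma(k)}\right)^{\frac12}=W(k)\exp\left(-\frac k2\left(\frac uk-1-\log\frac uk\right)\right)
$$
and $W(k)=(k/2\pi)^{1/4}(1+O(1/k))$. It follows that
\begin{equation}\label{eq:compare}
y^k|f(z)|^2\le2\CM_f(4z),\qquad \|f\|_\infty\ge\sqrt2\,W(k)\max_n\frac{|c_f(n)|}{\sqrt n},
\end{equation}
and that for $z\in\BF$ and $n_0=k/(\pi y)$,
\begin{equation}\label{eq:fourier}
\CM_f(z)^{\frac12}\le W(k)\sum_{|n-n_0|\le\delta n_0}\frac{|c_f(n)|}{\sqrt n}+O(K^{-10}).
\end{equation}

\begin{defn}
Fix $z\in\BH$. To $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in M_2(\BZ)$ we attach the trace $t=a+d$, the vector $\xi=(A,B,C)=(c,d-a,-b)$, the discriminant $\Delta=B^2-4AC$, and
$$
\nu=\frac{A|z|^2+Bx+C}{2y},\qquad\beta=\frac{Az^2+Bz+C}{2y},\qquad\alpha=\frac t2+i\nu.
$$
\end{defn}

The pair $(t,\xi)$ determines $\gamma$. One checks that $2iy\alpha=az+b-\bar z(cz+d)$ and
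\begin{equation}\label{eq:coords}
\begin{gathered}
\Re\beta=\nu-Ay,\qquad\Im\beta=Ax+\tfrac12B,\\
\Delta=4(|\beta|^2-\nu^2)=t^2-4\det\gamma,\qquad\det\gamma=|\alpha|^2-|\beta|^2.
\end{gathered}
\end{equation}
We write $\gcd(\gamma)$ for the greatest common divisor of the entries of $\gamma$.

\begin{prop}\label{prop:kernel}
For $z\in\BF$ and $m,y\le2K$ we have
$$
S_k(m):=\sum_{f\in B_k}\lambda_f(m)\CM_f(z)=\frac{k-1}m\sum_{\substack{\det\gamma=m^2\\|\beta|\le\delta m}}\omega(\gamma,z)\left(\frac m\alpha\right)^{k-\frac12}+O(K^{-10}),
$$
where $\omega(\gamma,z)\lle\gcd(\gamma)^{1/2}$, and $\omega$ depends on $k$ only modulo $2$.
\end{prop}

\begin{proof}
Let $\psi_v(n)$ be the Kronecker symbol $(\frac{\varsigma n}v)$ if $n$ is an admissible integer, and $0$ otherwise. On sequences indexed by admissible integers, and extended by zero, define
$$
Uc(n)=c(p^2n),\qquad Vc(n)=c(n/p^2),\qquad Xc(n)=p^{-\frac12}\psi_p(n)c(n).
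$$
By \cite{Ko80} we have $(U+X+V)c_f=\lambda_f(p)c_f$ for every prime $p$, including $p=2$. As $UV=1$ and $UX=XV=0$,
$$
(1-Us)(1-Xs)(1-Vs)=1-(U+X+V)s+s^2.
$$
We invert this power series in $s$. Operators at different primes commute, so
$$
\lambda_f(m)c_f(n)=\sum_{uvw=m}v^{-\frac12}\psi_v(n/u^2)\,c_f(nw^2/u^2).
$$
Write $\psi_v(n)=\sum_{b\bmod4v}\widehat\psi_v(b)e(bn/4v)$. In terms of $g=f_0+f_1$ the last identity says that
\begin{equation}\label{eq:hecke}
\lambda_f(m)g(z)=\frac1m\sum_{uvw=m}\ \sum_{0\le b<4vw^2}v^{\frac12}\widehat\psi_v(b)\left(\frac uw\right)^kg(hz),\quad h=\begin{pmatrix}u^2v&b\\0&vw^2\end{pmatrix}.
\end{equation}
For any Dirichlet character $\chi$ modulo $q$, the absolute value of $\sum_n\chi(n)e(bn/q)$ depends only on $(b,q)$, so by Parseval it is at most $q^{1/2}(b,q)^{1/2}$. Detecting admissibility only shifts $b$ by multiples of $v$. Hence $v^{1/2}\widehat\psi_v(b)\ll(b,v)^{1/2}\le\gcd(h)^{1/2}$.

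The proof of \cite[Theorem 4]{St16} applies unchanged to a unitary matrix multiplier and gives the Bergman kernel
$$
\sum_{f\in B_k}\vec f(z)\vec f(z')^*=\frac{k-1}{8\pi}\sum_{\sigma\in\Gamma}\upsilon(\sigma)^{-1}j(\sigma,z)^{-k}\left(\frac{\sigma z-\overline{z'}}{2i}\right)^{-k}.
$$
Add the four entries, apply \eqref{eq:hecke} in the variable $z$, put $z'=z$ and multiply by $y^k$. With $\gamma=\sigma h$, the $k$-th powers combine to $(m/\alpha)^{k-1/2}$ times a square root of $m/\alpha$ which does not depend on $k$. We have $\gcd(\gamma)=\gcd(h)$, and each $\gamma$ occurs at most four times for each $(u,v,w)$. This gives an expansion of the required shape, without the condition on $\beta$, for $\sum_f\lambda_f(m)y^k|g(z)|^2$.

Now $2\CM_f(z)=y^k|g(z)|^2+y^k|g(z+2)|^2$, and replacing $z$ by $z+2$ amounts to conjugating $\gamma$. Finally $|m/\alpha|^2=(1+|\beta|^2/m^2)^{-1}$, so the terms with $|\beta|>\delta m$ are negligible.
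\end{proof}

The rest of this section consists of three counting lemmata, in which $z\in\BF$ and $y\le2K^{1/2}$. Choosing $A$, $B$, $C$ in turn in \eqref{eq:coords} shows that
\begin{equation}\label{eq:box}
\#\{\xi:|\nu|\le X,\ |\beta|\le R\}\ll\Big(1+\frac{X+R}y\Big)(1+R)\big(1+y\min(X,R)\big).
\end{equation}
The two summands in the first factor account for $A=0$ and $A\ne0$ respectively.

If $\Delta=0$, then $\xi=r(a^2,2ab,b^2)$ with integers $r,a,b$, and $|\beta|=|r||az+b|^2/2y$. There are $O(X)$ pairs $(a,b)$ with $a\ne0$ and $|az+b|^2\le Xy$. Therefore
\begin{equation}\label{eq:null}
\#\{\xi:\Delta=0,\ |\beta|\le R\}\ll\begin{cases}R\log(2+R)&\text{for the part }A\ne0,\\1+Ry&\text{for the part }A=0.\end{cases}
\end{equation}
If $\Delta\ne0$ and $\det\gamma=m^2$, then $\Delta=(t-2m)(t+2m)$. In the ranges below, $\xi$ then determines $(t,m)$ up to $\lle1$ possibilities.

Let $N(n)$ be the number of $\gamma$ with $\det\gamma=n$ and $|\beta|\le\delta n^{1/2}$.

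\begin{lem}\label{lem:squares}
If $M\le K$ and $\mathcal S$ is a set of integers in $[1,M]$, then
$$
\sum_{m\in\mathcal S}N(m^2)\lle M+M^3\delta^2+|\mathcal S|M\delta y.
$$
\end{lem}

\begin{proof}
Put $R=\delta M$, and note that $|\nu|\le2M$. By \eqref{eq:box}, the matrices with $A\Delta\ne0$ contribute $\lle M(1+R)^2$. For each $m$, those with $A=0$ have $ad=m^2$ and contribute $\lle1+Ry$. For each $m$ the remaining ones contribute $\lle R$ by \eqref{eq:null}.
\end{proof}

\begin{lem}\label{lem:pairs}
Let $N_2(m)$ be the number of pairs $\gamma,\gamma'$ counted by $N(m^2)$ with $t=t'$ and $|\nu-\nu'|\le1$. Then for $1\le M\le2K$ we have
$$
\sum_{m\le M}N_2(m)\lle M^2y.
$$
\end{lem}

\begin{proof}
Put $R=\delta M$, so that $R^2\lle M$ and $Ry\lle M$. In each pair $\Delta=\Delta'$.

Suppose that $\Delta=0$. By \eqref{eq:null} there are $\lle R(1+Ry)$ pairs $(\xi,\xi')$ with $(A,A')\ne(0,0)$, and $\ll(1+Ry)y$ pairs with $A=A'=0$. Both bounds are $\lle My$, and there are $O(M)$ choices for $t$.

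For $\Delta\ne0$ it suffices to count the pairs $(\xi,\xi')$. Those with $\xi=\xi'$ number $\lle M^2+My$ by \eqref{eq:box}. Otherwise put $h=\xi-\xi'$ and $w=\xi+\xi'$. These vectors are orthogonal with respect to $\Delta$, and
$$
|\nu(h)|\le1,\quad|\beta(h)|\le2R,\qquad|\nu(w)|\le4M,\quad|\beta(w)|\le2R.
$$
By \eqref{eq:box} there are $\ll1+R^2+Ry\lle M$ choices for $h$. Let $\mathcal W_h$ be the set of all $w\in\BZ^3$ which are orthogonal to $h$ and satisfy the last two inequalities. We distinguish three cases.

If $\mathcal W_h$ lies on a line, then \eqref{eq:coords}, applied to the first non-zero coordinate of a generator, gives $|\mathcal W_h|\ll M+Ry\lle M$. These $h$ contribute $\lle M^2$.

If $h=(0,0,C)$, then $C\ll y$ and the first coordinate of $w$ vanishes. These $h$ contribute $\ll y(1+R)(1+Ry)\lle M^2y$.

In the remaining case we use the norm $|\xi|^2=\nu^2+|\beta|^2$, for which $\BZ^3$ has covolume $\frac14$. Let $h$ be a multiple of the primitive vector $h_0=(A_0,B_0,C_0)$. As $(A_0,B_0)\ne(0,0)$ we have $|h_0|\gg1$. The linear form
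$$
\xi\mapsto BB_0-2AC_0-2CA_0=4\big(\Re(\beta\overline{\beta_0})-\nu\nu_0\big)
$$
has norm $4|h_0|$ and maps $\BZ^3$ onto $\BZ$ or $2\BZ$. Its kernel in $\BZ^3$ therefore has covolume $\asymp|h_0|$. The set $\mathcal W_h$ consists of the points of this lattice in a symmetric convex region of area $O(MR)$, and it contains two independent vectors. Hence $|\mathcal W_h|\ll MR/|h_0|$.

Each $h_0$ belongs to $O((1+R)/|h_0|)$ vectors $h$, and by \eqref{eq:box} there are $O(H^2y)$ relevant $h_0$ with $|h_0|\le H$. The total is
$$
\ll MR(1+R)\sum_{h_0}|h_0|^{-2}\lle M^2y.\qedhere
$$
\end{proof}

The last lemma is a variant of the second moment counts in \cite{KS} and \cite{KNS}.

\begin{lem}\label{lem:equal}
Let $R>0$ and $0<X\le KR$. The number of pairs of non-zero matrices $\gamma,\gamma'$ of equal determinant with $|\alpha|,|\alpha'|\le X$ and $|\beta|,|\beta'|\le R$ is
$$
\lle(1+R)^{O(1)}\left(X^2+R^2+XRy^2\right).
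$$
\end{lem}

\begin{proof}
We suppress powers of $1+R$ and put $Z=y\min(X,R)$. By \eqref{eq:box} there are $O(1+X+Z)$ choices for $\xi$. Since $t^2-t'^2=\Delta-\Delta'$, the divisor bound shows that there are $\lle(1+X+Z)^2$ pairs with $t^2\ne t'^2$.

If $t=\pm t'$, then $\Delta=\Delta'$. Given $\xi$, this confines $|\nu'|$ to an interval of length $R$. That leaves $O(1)$ choices for $(A',B')$, and these determine $C'$ unless $A'=0$. By symmetry only the $O((1+Z)^2)$ pairs $(\xi,\xi')$ with $A=A'=0$ remain. There are $O(1+X)$ choices for $t$.

Altogether we obtain $\lle1+X^2+(1+X)Z^2$ pairs. This suffices unless $X,R<\frac14$. In that case $t=A=B=0$ and $0<|C|\le2Z$, so there are $O(Z^2)$ pairs.
\end{proof}

\section{Proofs of Theorems}

Theorem \ref{thm:1} and the upper bound in Theorem \ref{thm:2} rest on the following estimate.

\begin{prop}\label{prop:moment}
For $z\in\BF$ we have $\displaystyle\sum_{f\in\CB(K)}\CM_f(z)^2\lle K^2y$.
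\end{prop}

\begin{proof}
Assume first that $y\le2K^{1/2}$. We may fix $k$ modulo $2$. By Lemma \ref{lem:reverse} the sum is
\begin{equation}\label{eq:start}
\lle\frac1K\sum_{m\le2K}\sum_k|S_k(m)|^2.
\end{equation}
In Proposition \ref{prop:kernel} write each matrix as $g\gamma$, where $m=gd$ and $\gamma$ is primitive of determinant $d^2$. Apply Cauchy--Schwarz to the sum over $g$, expand the square and sum the geometric series in $k$. Since $|d/\alpha|\le1$, we obtain
$$
\sum_k|S_k(m)|^2\lle K^2\sum_{gd=m}\frac1{gd^2}\sum_{\gamma,\gamma'}\min\left(K,\frac1{|\sin(\arg\alpha-\arg\alpha')|}\right),
$$
where $\gamma,\gamma'$ run over the matrices counted by $N(d^2)$.

Divide the circle into equal arcs $I$ of length $\asymp1/K$. The inner sum is $\lle K\sum_I\#\{\gamma:\arg\alpha\in I\}^2$. As $d\le|\alpha|\le d(1+\delta^2)$ and $d\le2K$, the values $\alpha$ belonging to one arc form a set of diameter $\lle1$. So $(t,\lfloor\nu\rfloor)$ takes $\lle1$ values on each arc, and by Cauchy--Schwarz the inner sum is $\lle KN_2(d)$. Lemma \ref{lem:pairs} now bounds \eqref{eq:start} by
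$$
\lle K^2\sum_{gd\le2K}\frac{N_2(d)}{gd^2}\lle K^2y.
$$

If $y\ge K^{1/2}$, the sum in \eqref{eq:fourier} has $\lle1$ terms. Hence
\begin{equation}\label{eq:high}
\CM_f(z)^2\lle K\sum_{|n-n_0|\le\delta n_0}\frac{|c_f(n)|^4}{n^2}+K^{-10}.
\end{equation}
By \eqref{eq:cubic} and H\"older's inequality,
\begin{equation}\label{eq:holder}
\sum_{f\in\CB(K)}|c_f(n)|^4\lle K^2n^{\frac23}\qquad(n\le K).
\end{equation}
For $y\le K$ this gives the bound $K^3(y/K)^{4/3}\le K^2y$. For $y>K$ the sum in \eqref{eq:high} is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The first claim follows from \eqref{eq:compare} and Proposition \ref{prop:moment}. The integral in the second is at most $24\int_\BF\CM_f^2\,d\mu$. We use the proposition for $y\le K$ and \eqref{eq:high} for $y>K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
In the disk coordinate $\zeta$ centred at $z$, the function $\CM_f$ equals $(1-|\zeta|^2)^k$ times the squared norm of a holomorphic vector. By subharmonicity,
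$$
\CM_f(z)^2\ll K\int\CM_f^2\,d\mu,
$$
where the integral is over the hyperbolic disk of radius $K^{-1/2}$ about $z$. For $z\in\BF$ with $y\le K^{1/2}$, this disk is covered by $O(1)$ translates of $\BF\cap\{y\le2K^{1/2}\}$. Thus Proposition \ref{prop:moment} gives
$$
\sum_{f\in\CB(K)}\ \sup_{z\in\BF,\ y\le K^{1/2}}\CM_f(z)^2\lle K^3\int_{1/2}^{2K^{1/2}}\frac{dy}y\lle K^3.
$$
By \eqref{eq:high} and \eqref{eq:holder}, the suprema over $y\ge K^{1/2}$ sum to $\lle K^3\sum_nn^{-4/3}$. In view of \eqref{eq:compare} this proves the first claim. It also shows that $\|f\|_\infty>k^{1/4+\eta}$ for $\lle K^{2-4\eta}$ forms.

For the lower bound we fix $\varsigma$ and put $Y=K^{7\eta/4}\le K^{1/2}$. Let $D$ run over the odd fundamental discriminants of sign $\varsigma$, and consider
$$
T_f=\sum_{|D|\le Y}L(\tfrac12,F\otimes\chi_D)=\frac1{\pi i}\int_{(1)}\sum_m\frac{\lambda_f(m)}{m^{\frac12+s}}\sum_{|D|\le Y}\chi_D(m)|D|^s\,G_k(s)\frac{ds}s,
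$$
where $G_k(s)=(2\pi)^{-s}e^{s^2}\Gamma(k-\frac12+s)/\Gamma(k-\frac12)$. For $0\le X\le Y$ write
$$
\sum_{|D|\le X}\chi_D(m)=\frac2{\pi^2}g(m)X+E_m(X),
$$
where $g(m)=\prod_{2<p\mid m}\frac p{p+1}$ if $m$ is a square, and $g(m)=0$ otherwise. The P\'olya--Vinogradov inequality gives both
$$
E_m(X)\ll Y^{\frac12}m^{\frac14+\epsilon}\qquad\text{and}\qquad\sum_{m\le M}\Big|\sum_{|D|\le X}\chi_D(m)\Big|^2\ll MY+Y^3\log Y,
$$
the first after sieving for squarefree $D$ and the second after expanding the square. We use the first bound for $m\le Y^{4/3}$ and for squares $m$, and the second for all other $m$. This yields
$$
\sum_{m\le K^2}\frac{|E_m(X)|^2}m\lle Y^{\frac53}.
$$
Let $R_f$ be the contribution of the $E_m$ to $T_f$, after partial summation in $D$. Moving the contour to the right shows that the terms $m>K^2$ are negligible. For the others we move it to $\Re s=\epsilon$ and apply \eqref{eq:sieve}, obtaining $\sum_f|R_f|^2\lle K^2Y^{5/3}$.

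The remaining part of $T_f$ is
$$
\frac2{\pi^3i}\int_{(1)}L(1+2s,\sym^2F)H_f(1+2s)\frac{Y^{1+s}}{1+s}G_k(s)\frac{ds}s,
$$
where
$$
H_f(s)=(1-4^{-s})\prod_{p>2}\frac{p(1-p^{-2s})+L_p(s,\sym^2F)^{-1}}{p+1}.
$$
By Deligne's bound $H_f(s)\ll1$ for $\Re s\ge\frac34$, and $H_f(1)\gg1$. We move the contour to $\Re s=-\frac18$. The approximate functional equation for $L(\frac34+i\tau,\sym^2F)$ involves only $\lambda_f(r^2)$ with $r\lle K(1+|\tau|)^2$. So by \eqref{eq:sieve} its mean square over $\CB(K)$ is $\lle(1+|\tau|)^{O(1)}$. Altogether
$$
\sum_f\Big|T_f-\frac4{\pi^2}H_f(1)L(1,\sym^2F)Y\Big|^2\lle K^2\left(Y^{\frac53}+Y^2K^{-\frac14}\right)\ll K^2Y^{\frac53}.
$$
Hence $T_f\gg L(1,\sym^2F)Y$ with $\lle K^2Y^{-1/3}=K^{2-7\eta/12}$ exceptions. For every other $f$, formula \eqref{eq:KZ} provides some $|D|\le Y$ with $|c_f(|D|)|\gg1$. Then \eqref{eq:compare} gives $\|f\|_\infty\gg k^{1/4-7\eta/8}$.
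\end{proof}

We turn to Theorem \ref{thm:3}. From now on $K=k$ and
$$
P=\delta^{-\frac38},\qquad\Lambda=P^2=\delta^{-\frac34},\qquad\CL=\{pq:p,q\in[P,2P]\text{ prime}\}.
$$

\begin{prop}\label{prop:fourth}
For $z\in\BF$ with $y\le K^{1/2}$ we have
$$
\sum_{\ell\in\CL}N(\ell^4)\lle\Lambda^{\frac52}\left(1+y\delta^{\frac12}\right).
$$
\end{prop}

The proof needs two functions on $\Gamma\backslash G$, where $G=\mathrm{PSL}_2(\BR)$. Write
$$
n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad a(v)=\begin{pmatrix}v^{1/2}&0\\0&v^{-1/2}\end{pmatrix},\qquad\bar n(w)=\begin{pmatrix}1&0\\w&1\end{pmatrix},
$$
and let $r(\varphi)$ be the rotation by $\varphi$. The Haar measure is $v^{-2}du\,dv\,d\varphi$ in the coordinates $n(u)a(v)r(\varphi)$, and $v^{-2}du\,dv\,dw$ in the coordinates $n(u)a(v)\bar n(w)$.

For $\tau_1,\tau_2\in\BH$ put
$$
\theta_z(\tau_1,\tau_2)=\sum_{\gamma\in M_2(\BZ)}e\left(\tau_1|\alpha|^2-\overline{\tau_2}|\beta|^2\right).
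$$
The lattice $M_2(\BZ)$ is even and unimodular for the form $\det=|\alpha|^2-|\beta|^2$. Poisson summation therefore gives $\theta_z(\sigma\tau_1,\sigma\tau_2)=j(\sigma,\tau_1)\overline{j(\sigma,\tau_2)}\theta_z(\tau_1,\tau_2)$ for $\sigma\in\Gamma$. So
$$
\Theta_z(g)=j(g,i\delta^2)^{-1}\,\overline{j(g,i)}^{\,-1}\,\theta_z(g\cdot i\delta^2,g\cdot i)
$$
is a function on $\Gamma\backslash G$. It is not square-integrable because of the term $\gamma=0$. As in \cite{KNS}, we remove that term by taking a difference.

\begin{lem}\label{lem:theta}
For $z$ as in Proposition \ref{prop:fourth} we have $\|\Theta_z-\Theta_i\|_2^2\lle\delta^{-2}(1+\delta y^2)$.
\end{lem}

\begin{proof}
It suffices to estimate the sum over $\gamma\ne0$ in $\Theta_z$ on the region $0\le u\le1$, $v\ge\frac12$, $0\le\varphi\le\pi$, the point $i$ being a special case. For $g=n(u)a(v)r(\varphi)$ we have $\Im(g\cdot i\delta^2)=vs$ and $|j(g,i\delta^2)j(g,i)|^{-2}=v^2s\delta^{-2}$, where
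$$
s=\frac{\delta^2}{\cos^2\varphi+\delta^4\sin^2\varphi}\ge\delta^2.
$$
Integrating over $u$ and then over $v$, we obtain the bound
$$
\delta^{-2}\int_0^\pi s\sum_{\substack{\gamma,\gamma'\ne0\\\det\gamma=\det\gamma'}}\frac{e^{-\pi E}}E\,d\varphi,\qquad E=s\left(|\alpha|^2+|\alpha'|^2\right)+|\beta|^2+|\beta'|^2.
$$
Here $E\gg\delta^2y^{-2}$. We split into dyadic ranges $E\asymp R^2$ and apply Lemma \ref{lem:equal} with $X=Rs^{-1/2}$. This shows that the integrand is $\lle1+s+s^{1/2}y^2$. Finally $\int_0^\pi s\,d\varphi=\pi$ and $\int_0^\pi s^{1/2}d\varphi\lle\delta$.
\end{proof}

Let $\Phi\ge0$ be a smooth function of integral $1$, supported in $[1,2]\times[-K^{-2\epsilon},K^{-2\epsilon}]$, whose derivatives up to order $4$ are $\lle1$. Define
$$
\phi\big(n(u)a(v)\bar n(w)\big)=\Phi(v/\delta,w)\sum_{\ell\in\CL}e(\ell^4u),\qquad\CP(g)=\sum_{\sigma\in\Gamma_\infty\backslash\Gamma}\phi(\sigma g),
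$$
where $\phi$ is extended by zero to $G$. The Poincar\'e series $\CP$ has compact support in $\Gamma\backslash G$.

\begin{lem}\label{lem:poincare}
We have $\|\CP\|_2^2\lle\Lambda\delta^{-1}$.
\end{lem}

\begin{proof}
We unfold one copy of $\CP$. The identity coset contributes $\lle\Lambda\delta^{-1}$. For the other cosets we use the Bruhat decomposition and the identity
$$
\begin{pmatrix}0&-1/c\\c&0\end{pmatrix}n(u)a(v)\bar n(w)=n\Big(\frac{-1}{c^2u}\Big)\,a\Big(\frac v{c^2u^2}\Big)\,\bar n\Big(w+\frac vu\Big)
$$
in $G$. After rescaling $u$ and $v$, their contribution is
\begin{equation}\label{eq:off}
\frac1\delta\sum_{c\ge1}\sum_{\ell,\ell'\in\CL}\frac{S(\ell^4,\ell'^4;c)}c\int_\BR\Psi_c(u)\,e\left(-\frac{\ell^4/u+\ell'^4u}c\right)du,
\end{equation}
where $S(\cdot,\cdot;c)$ is the Kloosterman sum and
$$
\Psi_c(u)=\iint\Phi\Big(\frac v{u^2},w+\frac{\delta cv}u\Big)\Phi(v,w)\frac{dv\,dw}{v^2}.
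$$
This function vanishes unless $|u|\asymp1$ and $c\le\delta^{-1}$, and its derivatives up to order $4$ are $\lle1$.

Put $\Psi_c^\pm(\tau)=e^\tau\Psi_c(\pm e^\tau)$ and $Q=2\ell^2\ell'^2/c\ge\delta^{-2}$. The substitution $u=\pm(\ell/\ell')^2e^\tau$ turns the phase into $\mp Q\cosh\tau$. By stationary phase the integral in \eqref{eq:off} equals
$$
Q^{-\frac12}\sum_\pm e\left(\mp(Q+\tfrac18)\right)\Psi_c^\pm\big(2\log(\ell/\ell')\big)
$$
up to an error $\lle\delta^3$. The errors contribute $\lle\Lambda^2\delta$, which is acceptable. We separate $\ell$ from $\ell'$ by Fourier inversion of $\Psi_c^\pm$. The main terms then contribute
$$
\lle\frac1{\delta\Lambda^2}\sum_{c\le1/\delta}\frac{\Sigma_c}{c^{1/2}},\qquad\Sigma_c=\sup_{|b_\ell|,|b'_{\ell'}|\le1}\Big|\sum_{\ell,\ell'}b_\ell b'_{\ell'}S(\ell^4,\ell'^4;c)\,e\Big(\frac{2\ell^2\ell'^2}c\Big)\Big|.
$$
It remains to show that the sum over $c$ is $\lle\Lambda^3$.

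For the terms with $(\ell\ell',c)>1$ we use Weil's bound $S(\ell^4,\ell'^4;c)\lle c^{1/2}(\ell^4,\ell'^4,c)^{1/2}$. A coprime pair $\ell,\ell'$ occurs for $O(1/(\delta P))$ values of $c$. There are $O(\Lambda^2/P)$ other pairs, and each contributes $\lle1/\delta$. The total is $\lle\Lambda^2/(\delta P)\le\Lambda^3$.

For $(\ell\ell',c)=1$ the summand is $b_\ell b'_{\ell'}J(\ell^2\ell'^2)$, where
$$
J(r)=S(r,r;c)\,e(2r/c)=\sum_{a\in(\BZ/c\BZ)^\times}e\left(\frac{r(a+1)^2\bar a}c\right).
$$
As in Khan--Young \cite{KY23}, we expand $J(r)=\sum_{\chi\bmod c}\widehat J(\chi)\chi(r)$ for $(r,c)=1$. The quantity $|\widehat J(\chi)|$ factors over the prime powers $q\,\|\,c$. If $q$ is prime, the local factor is $1/(q-1)$ for the trivial character. For the other characters it is the absolute value of a Gauss sum times a Jacobi sum, divided by $q-1$, and so it is at most $2$. For higher prime powers, Weil's bound shows that it is $O(q^{1/2+\epsilon})$. Thus $\widehat J(\chi)\lle c_2^{1/2}$, where $c_2$ is the squarefull part of $c$.

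The fibres of $\chi\mapsto\chi^2$ have size $\lle1$. By Cauchy--Schwarz and orthogonality of characters, the present terms contribute $\lle c_2^{1/2}(c+\Lambda)\Lambda$ to $\Sigma_c$. Since $\sum_{c\le C}c_2^{1/2}\ll C\log2C$, their total is $\lle\Lambda\delta^{-3/2}+\Lambda^2\delta^{-1/2}\ll\Lambda^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fourth}]
Let $\ell\in\CL$, so that $\ell^4\asymp\delta^{-3}$, and let $(v/\delta,w)$ lie in the support of $\Phi$. The coefficient of $e(\ell^4u)$ in $\Theta_z(n(u)a(v)\bar n(w))$ is
$$
\frac v{(1+iw\delta^2)(1-iw)}\sum_{\det\gamma=\ell^4}\exp\left(-2\pi v\Big(\frac{\delta^2(\ell^4+|\beta|^2)}{1+iw\delta^2}+\frac{|\beta|^2}{1-iw}\Big)\right).
$$
The terms with $\delta|\beta|^2>K^\epsilon$ are negligible. All others have argument $O(K^{-\epsilon})$, and those counted by $N(\ell^4)$ have absolute value $\gg\delta$. So, up to a negligible error, the real part of the coefficient is $\gg\delta N(\ell^4)$.

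At the point $i$ both $2\alpha$ and $2\beta$ are Gaussian integers, and by the divisor bound each relevant $\beta$ allows $\lle1$ values of $\alpha$. The corresponding coefficient of $\Theta_i$ is therefore $\lle1$.

Unfolding $\CP$ and applying Lemmata \ref{lem:theta} and \ref{lem:poincare}, we conclude that
$$
\sum_{\ell\in\CL}N(\ell^4)\lle|\langle\Theta_z-\Theta_i,\CP\rangle|+\Lambda\delta^{-1}\lle\Lambda^{\frac12}\delta^{-\frac32}\left(1+y\delta^{\frac12}\right).
$$
This is the claim, because $\delta^{-3/2}=\Lambda^2$.
\end{proof}

We now insert this count into the amplification argument of \cite{IS95} and \cite{St17}.

\begin{prop}\label{prop:amplified}
For $f\in B_k$ and $z\in\BF$ with $y\le k^{1/2}$ we have
$$
\CM_f(z)\lle k^{\frac{13}{16}}\left(1+yk^{-\frac14}\right).
$$
\end{prop}

\begin{proof}
Let $p,q$ run over the primes in $[P,2P]$. Since $\lambda_f(p)^2-\lambda_f(p^2)=1$, there are $r\in\{1,2\}$ and signs $x_p$ with $\sum_px_p\lambda_f(p^r)\gg P/\log P$. By positivity and the Hecke relations,
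$$
P^2\CM_f(z)\lle\sum_{g\in B_k}\Big(\sum_px_p\lambda_g(p^r)\Big)^2\CM_g(z)\ll PS_k(1)+\sum_{\ell\in\CL}\left(|S_k(\ell)|+|S_k(\ell^2)|\right).
$$
Proposition \ref{prop:kernel} gives
$$
S_k(m)\lle k\sum_{d\mid m}\left(\frac dm\right)^{\frac12}\frac{N(d^2)}d.
$$
We collect the terms according to the number $i\le4$ of prime factors of $d$, so that $d\asymp P^i$. For $i\le3$ there are $O(P^{\min(i,2)})$ values of $d$, and each $kN(d^2)/d$ occurs with total weight $O(P^{1-i/2})$. By Lemma \ref{lem:squares} these terms contribute
$$
\lle k\sum_{i=0}^3P^{1-\frac i2}\left(1+P^{2i}\delta^2+P^{\min(i,2)}\delta y\right)\ll kP\left(1+y\delta^{\frac12}\right).
$$
For $i=4$ we have $d=\ell^2$ with $\ell\in\CL$, and the weight is $O(1)$. Proposition \ref{prop:fourth} gives the same bound for these terms. Hence $\CM_f(z)\lle kP^{-1}(1+y\delta^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
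The claim about compact sets follows from Proposition \ref{prop:amplified} and \eqref{eq:compare}. The lower bound for $\|f\|_\infty$ is contained in \eqref{eq:compare}. For the upper bound let $z\in\BF$.

If $y\le k^{29/112}$, Proposition \ref{prop:amplified} gives $\CM_f(z)^{1/2}\lle k^{23/56}$.

If $k^{29/112}<y\le k^{2/3}$, then $k^{1/3}\ll n_0\ll k^{83/112}$. By \eqref{eq:cubic} we have $c_f(n)\lle(kn)^{1/6}$ for $n\le k$, so \eqref{eq:fourier} gives
$$
\CM_f(z)^{\frac12}\lle k^{\frac5{12}}n_0^{-\frac13}+k^{-\frac1{12}}n_0^{\frac23}\ll k^{\frac{23}{56}}.
$$

If $y>k^{2/3}$, the sum in \eqref{eq:fourier} has at most one term, and so
$$
\CM_f(z)^{\frac12}\le W(k)\max_n\frac{|c_f(n)|}{\sqrt n}+O(1).
$$
Together with \eqref{eq:compare} and $\sqrt2\,W(k)=(2k/\pi)^{1/4}(1+O(1/k))$, this proves the formula. Finally $\max_n|c_f(n)|n^{-1/2}\lle k^{1/6}$, by \eqref{eq:cubic} for $n\le k$ and by the convexity bound for $n>k$.
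\end{proof}

\end{document}
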